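# Overlap quarks at finite temperature: a lower bound on $U(1)_A$ breaking in the chiral limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward identities have been used to argue that exact chiral symmetry restoration forces the $U(1)_A$ partners to degenerate. We prove a bound with the opposite consequence. The setting is lattice QCD with overlap quarks and an admissible gauge action, at small fixed bare coupling $g_0$. The only dynamical hypothesis is that the pseudoscalar correlators are bounded in lattice units as $g_0$ decreases. We obtain $\chi_P^\pi-\chi_S^\delta\ge 4m_s\exp[-(8\pi^2+\epsilon)/g_0^2]$, uniformly in the light quark mass, the volume and the temperature, for temperatures well below the cutoff. The bound also holds without the contact terms. In the chirally restored phase the topological susceptibility then vanishes exactly as $m_l^2$, whereas $\chi_{5,disc}$ does not vanish. No semiclassical approximation, analyticity assumption or exchange of limits is used. The size of the effect in the continuum limit is not determined.

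## 1 Introduction

The pattern of Chiral Symmetry Restoration (CSR) in QCD depends on how much anomalous $U(1)_A$ breaking survives when the two lightest quarks become massless [1]. The simplest test compares the susceptibilities of the pion and of its $U(1)_A$ partner, the isovector scalar $\delta$.

The central conclusion of the review by Gómez Nicola [2], based on [3], comes from the Ward Identity (WI)

$$
\chi_P^{ls}=-2\frac{m_l}{m_s}\chi_{5,disc}=-\frac{2}{m_lm_s}\chi_{top},\qquad \chi_{5,disc}=\tfrac14\left(\chi_P^\pi-\chi_P^{\eta_l}\right). \tag{1}
$$

Here $\chi_P^{ls}$ is the mixed $\eta_l$–$\eta_s$ susceptibility and $\chi_{top}$ is the topological one. Exact CSR makes $\chi_P^{ls}$ vanish, and it is inferred that $\chi_{5,disc}$ vanishes too. However, exact CSR requires $m_l\to0$, where the prefactor in (1) already vanishes. The fate of $U(1)_A$ is therefore decided by the *rate* at which $\chi_P^{ls}$ and $\chi_{top}$ tend to zero.

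That question remains open; see [4] for a recent review. Restoration was deduced from QCD inequalities in [5], and with overlap quarks in [6], under analyticity and spectral assumptions that are still debated [7]. On the other side, configurations of unit topological charge break $U(1)_A$ in a finite box [8], but extending this to infinite volume requires an exchange of the chiral and thermodynamic limits. Instanton calculations give a nonzero effect at very high temperature, within the semiclassical approximation [9,10]. Gases of topological objects in the symmetric phase were studied in [11]. The most general analysis, by Giordano [12], shows that CSR is compatible with either outcome and derives what breaking would require of the Dirac spectrum. Simulations have been interpreted both ways [13].

To our knowledge, none of these works gives a positive lower bound on the breaking in the full functional integral, uniform in the volume and the quark mass. We derive one here, at fixed lattice spacing as in [6,12], from a boundedness hypothesis that does not refer to either symmetry. The mechanism is 't Hooft's [9]. We show that one instanton can be inserted into a typical configuration at a controlled cost, without assuming a gap or decay of correlations. The strategy is modelled on the finite-energy arguments of percolation theory [14], and the main difficulty is the nonlocality of the light quark determinant.

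Section 2 introduces the observables and states the bound. Section 3 develops the tools. In section 4 we complete the proof and return to the WI.

## 2 Signals of $U(1)_A$ breaking on the lattice

We use lattice units on a periodic lattice $\Lambda$ with $|\Lambda|$ sites and temperature $T=1/N_\tau$. Quarks are antiperiodic in time and the gauge group is $SU(N)$, $N\ge2$. For sites, $|x-y|$ is the taxi-driver distance. For spin-colour matrices, $|\cdot|$ is the Hilbert–Schmidt norm.

The gauge action is $\mathcal S/g_0^2$, of Lüscher's type [15]:

$$
\mathcal S(U)=\sum_p\frac{|1-U_p|^2}{1-|1-U_p|^2/\epsilon_0^2},\qquad 0<\epsilon_0<\tfrac1{30}.
$$

Only *admissible* fields, with $|1-U_p|<\epsilon_0$ for every plaquette, are integrated over. All topological sectors are included.

Let $\mathcal T_\mu\psi(x)=U_\mu(x)\psi(x+\hat\mu)$ and define

$$
\nabla_\mu=\mathcal T_\mu-1,\qquad b_\mu=\tfrac12\nabla_\mu^\dagger\nabla_\mu,\qquad p_\mu=(\mathcal T_\mu-\mathcal T_\mu^\dagger)/2i .
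$$

The overlap operator [16] is

$$
D=1-A(A^\dagger A)^{-1/2},\qquad A=1-\sum_\mu(b_\mu+i\gamma_\mu p_\mu).
$$

Admissibility gives $A^\dagger A\ge1-30\epsilon_0$ [17]. The operator $1-D$ is unitary, and

$$
\gamma_5D\gamma_5=D^\dagger=(D^\dagger-1)D. \tag{2}
$$

For $0<m\le1$ put $z=1-m/2$. Each flavour contributes the positive factor $\det(zD+m)$ to the measure. We take two flavours of mass $m_l$ and one of mass $m_s$, and define

$$
G=(zD+m)^{-1},\qquad S=(1-\tfrac12D)G=\frac{G-\frac12}{z},\qquad R=\tfrac12(S+S^\dagger).
$$

One has $\|G\|\le1/m$. The quark propagator $S$ has eigenvalues $(m+i\lambda)^{-1}$, with $\lambda$ real or infinite. The index theorem [18] reads $m\,\mathrm{Tr}\,\gamma_5S=Q$.

By (2), $R$ commutes with $\gamma_5$ and $S-R$ anticommutes with it. In the normalization of [2], the $\pi$ and $\delta$ correlators therefore satisfy

$$
\Pi_\pi(x)=2\langle|S_l(x,0)|^2\rangle,\qquad \Pi_\pi(x)-\Pi_\delta(x)=4\langle|R_l(x,0)|^2\rangle\ge0 .
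$$

Positivity of this kind was already exploited in [5]. We measure $U(1)_A$ breaking by

$$
\Delta_d=\tfrac14\sum_{|x|\ge d}\left[\Pi_\pi(x)-\Pi_\delta(x)\right]\ \le\ \Delta_0=\tfrac14\left(\chi_P^\pi-\chi_S^\delta\right).
$$

**Theorem.** *Fix $K>0$, $\epsilon>0$ and an integer $d\ge0$. There are $g_*>0$ and $L_*$ with the following property. Let $g_0<g_*$, let all four sides of $\Lambda$ exceed $L_*$, and let $0<m_l,m_s\le1$. If*

$$
\langle|S_f(x,0)|^2\rangle\le K\qquad\text{for all }x\text{ and }f=l,s, \tag{H}
$$

*then*

$$
\Delta_d\ \ge\ \zeta\equiv m_s\exp\left(-\frac{8\pi^2+\epsilon}{g_0^2}\right). \tag{3}
$$

*For $N_f=2$ the same holds with the strange quark and the factor $m_s$ omitted.*

Hypothesis (H) says that the connected pseudoscalar correlators are at most of order $a^{-6}$, where $a$ is the lattice spacing. Ordinary scaling predicts this with a single $K$ for all small $g_0$, below, at and above the critical temperature $T_c$. It allows $\chi_P^\pi$ to diverge, and it even allows long-range order. For $m_s\ge m_l$ it follows from $\chi_P^\pi\le2K$, because $S^\dagger S$ decreases with $m$. We do not prove (H). Note that $g_*$ depends on $K$, so finiteness at one arbitrary coupling is not enough.

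## 3 Theoretical tools

Constants $C$ and $c$ never depend on the volume, the masses or $g_0$. We identify $\Lambda$ with a box in $\mathbb Z^4$ centred at the origin, place the antiperiodic sign on its boundary, and extend kernels by zero. We need three standard facts.

*Locality.* Let $U$ and $U'$ be admissible and differ only in a fixed neighbourhood of the origin. Put $B=D(U')-D(U)$. Then, for some $\kappa>0$,

$$
|D(x,y)|\le Ce^{-2\kappa|x-y|},\qquad |B(x,y)|\le Ce^{-2\kappa(|x|+|y|)}. \tag{4}
$$

This is the locality of [17]. To obtain this form, write $D=1-\gamma_5\,\mathrm{sign}H$ with $H=\gamma_5A$ and $\mathrm{sign}H=\pi^{-1}\,\mathrm{p.v.}\!\int d\omega\,(H-i\omega)^{-1}$. Since $H$ is gapped and of finite range, the resolvent kernel is bounded by $C(1+|\omega|)^{-1}e^{-2\kappa|x-y|}$ [19]. The resolvent identity then gives (4). Polynomial approximation of the sign function also shows that $D(x,y)$ converges when the box grows and each link converges.

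*The free operator.* Let $D_0$ be the free overlap operator on $\mathbb Z^4$. Its symbol is smooth and vanishes at $k=0$, and $\|D_0(k)^{-1}\|\le C/|k|$. The kernel of $G_0=D_0^{-1}$ is therefore square summable in $x-y$. By dominated convergence, $G_{0,m}=(zD_0+m)^{-1}$ tends to it in that sense as $m\to0$. Moreover $G_0+G_0^\dagger=1$.

*Fredholm determinants.* The map $X\mapsto\det(1+X)$ is Lipschitz on bounded sets of trace-class operators [20]. Hence

$$
\langle v,J(X)u\rangle=\det(1+X+|u\rangle\langle v|)-\det(1+X)
$$

defines a norm-continuous extension $J(X)$ of $\det(1+X)\,(1+X)^{-1}$. It obeys $(1+X)J(X)=\det(1+X)$. If $\dim\ker(1+X)\le1$, then $J(X)\ne0$, since $1+X$ is invertible or is made so by a rank-one term.

We begin by constructing the field to be inserted. Let $o=(\frac12,\frac12,\frac12,\frac12)$ and let $I\psi(x)=\psi(2o-x)$ be the inversion through $o$.

**Lemma 1.** *Given $\epsilon$ and $d$, there is an admissible field $W$ on $\mathbb Z^4$, equal to $1$ outside a finite set, such that:*

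1. *$\mathcal S(W)<8\pi^2+\epsilon/3$;*
2. *$D_W\equiv D(W)$ satisfies $ID_WI=D_W^\dagger$;*
3. *the kernel of $D_W$ in $\ell^2$ is spanned by one chiral mode $\psi_0$, whose support has diameter at least $d$.*

*Proof.* Take the unit-size instanton [21] in singular gauge, embedded in $SU(N)$. Multiply its potential by a smooth radial cutoff equal to $1$ up to radius $L$ and to $0$ beyond $2L$, with $L$ an integer. The result is a smooth connection of unit charge, since the singularity at the centre is pure gauge. The potential decays with the third power of the distance, so the curvature $\mathcal F$ is $O(L^{-4})$ in the cutoff shell. Thus the action is $8\pi^2+O(L^{-4})$, and the anti-self-dual part obeys $\|\mathcal F^-\|_{2}=O(L^{-2})$.

Dilate this field by $\rho=3^j$, centre it at $o$, and let $W$ consist of its parallel transporters along the links. We choose first $L$ and then $\rho$ large. The plaquettes are $1+F_{\mu\nu}(x)+O(\rho^{-3})$, where $F(x)=\rho^{-2}\mathcal F((x-o)/\rho)$. This gives admissibility and statement 1. The connection is invariant under inversion, so $I\mathcal T_\mu I=\mathcal T_\mu^\dagger$ and $IAI=A^\dagger$. This gives statement 2. We prove statement 3 in three steps.

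*(a) One chirality has no zero modes.* We adapt the continuum vanishing argument [22], expanding $A^\dagger A$ as in [17]. Using $p_\mu^2=2b_\mu-b_\mu^2$,

$$
A^\dagger A=1+\tfrac12\sum_{\mu\ne\nu}\nabla_\mu^\dagger b_\nu\nabla_\mu+\Phi\ \ge\ 1+\Phi,
$$

$$
\Phi=\sum_{\mu<\nu}\gamma_\mu\gamma_\nu[p_\mu,p_\nu]+\sum_{\mu\ne\nu}\left(\tfrac12\nabla_\mu^\dagger[\nabla_\mu,b_\nu]-i\gamma_\mu[p_\mu,b_\nu]\right).
$$

Here $\Phi$ is Hermitian and $\|\Phi\|=O(\rho^{-2})$. The square root is operator monotone, and $\sqrt{1+y}\ge1+y/2-y^2/2$ for $y\ge-1$. Hence $(A^\dagger A)^{1/2}\ge1+\Phi/2-\Phi^2/2$.

A zero mode $\psi\in\ell^2$ is fixed by the unitary $1-D_W$ and by its adjoint, so $\langle\psi,A\psi\rangle=\langle\psi,(A^\dagger A)^{1/2}\psi\rangle$. The real part of the left side is $\|\psi\|^2-\frac12\|\nabla\psi\|^2$. Therefore

$$
\|\nabla\psi\|^2\le-\langle\psi,\Phi\psi\rangle+\|\Phi\psi\|^2. \tag{5}
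$$

For signs $\sigma,\tau=\pm1$, the plaquette expansion gives

$$
[\mathcal T_\mu^\sigma,\mathcal T_\nu^\tau]\psi(x)=\sigma\tau F_{\mu\nu}(x)\psi(x)+O\!\left(\rho^{-3}|\psi|+\rho^{-2}|\nabla\psi|\right).
$$

The error involves only sites within a bounded distance of $x$, and it vanishes outside a ball $\Omega$ of radius $O(\rho)$. In every commutator containing $b_\nu$ the leading term cancels on summing over $\tau$. Thus $\Phi\psi=-\sum_{\mu<\nu}\gamma_\mu\gamma_\nu F_{\mu\nu}\psi$, up to an error of the same form.

Apply the Sobolev inequality on $\mathbb Z^4$ [23] to $|\psi|$, whose differences are bounded by $|\nabla_\mu\psi|$. It gives $\|\psi\|_4\le C_0\|\nabla\psi\|$ with an absolute constant. By Hölder's inequality, $\|\psi\|_{\ell^2(\Omega)}=O(\rho)\|\nabla\psi\|$.

On one of the two chiralities, $\sum\gamma_\mu\gamma_\nu F_{\mu\nu}$ involves only $F^-$. For a zero mode of that chirality, (5) becomes

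$$
\|\nabla\psi\|^2\le\left(C_1\|F^-\|_{\ell^2}+O(\rho^{-1})\right)\|\nabla\psi\|^2,
$$

with $C_1$ absolute. As $\rho\to\infty$, $\|F^-\|_{\ell^2}\to\|\mathcal F^-\|_2=O(L^{-2})$. The bracket is therefore less than one, and $\psi=0$.

*(b) Zero modes are spread out.* For any zero mode, (5) gives $\|\nabla\psi\|=O(\rho^{-1})\|\psi\|$. A support of diameter less than $d$ would give $\|\psi\|\le Cd\,\|\nabla\psi\|$ by the same Sobolev inequality. This is impossible for large $\rho$.

*(c) The index on $\mathbb Z^4$ is $\pm1$.* Adams [24] proved that, for a fixed smooth $SU(N)$ connection on a four-torus, the overlap index of its lattice transcript equals the topological charge on all sufficiently fine lattices of a nested sequence. Apply this to a torus of side $8L$. The choice $\rho=3^j$ makes our lattices nested, and we obtain $Q=\pm1$.

The index density $\frac12\mathrm{tr}\,(\mathrm{sign}H)(x,x)$ is exponentially local and vanishes for the free field. Enlarging the torus or changing the boundary sign thus changes $Q$ by $O(\rho^4e^{-c\rho})$. Since $Q$ is an integer, it does not change.

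Let $B=D_W-D_0$ and $G_{W,m}=(zD_W+m)^{-1}$. Subtract the free index formula from that for $W$, and let the torus grow at fixed $m$. By (4),

$$
Q=-\mathrm{Tr}\left(\gamma_5\,mG_{W,m}\,BG_{0,m}\right)\quad\text{on }\ell^2(\mathbb Z^4).
$$

As $m\to0$, the spectral theorem shows that $mG_{W,m}$ tends strongly to the projector $P$ on $\ker D_W$. Also $BG_{0,m}\to BG_0$ in trace norm, because the entries of $B$ are summable and the rows of $G_{0,m}$ converge in $\ell^2$. Finally, $PBG_{0,m}=-PD_0G_{0,m}\to-P$ strongly. Hence $P=-PBG_0$ has finite rank and $\mathrm{Tr}\,\gamma_5P=Q=\pm1$. Together with (a), this leaves exactly one zero mode. ∎

Distant quark modes can add a constant matrix $\Gamma$ to the propagator near the instanton, as a condensate does. The next lemma shows that such a term cannot produce a second zero mode. This is where the inversion symmetry is needed. Let $\mathcal H$ be the Hilbert space of spinor fields $\phi$ with $e^{\kappa|x|}\phi\in\ell^2$.

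**Lemma 2.** *Let $B=D_W-D_0$ and $G(x,y)=G_0(x,y)+\Gamma$, with $\Gamma$ any constant $4N\times4N$ matrix. Then the kernel of $1+BG$ in $\mathcal H$ has dimension at most one. The dimension is one if $\Gamma$ anticommutes with $\gamma_5$.*

*Proof.* Let $\mathcal N$ be the space of solutions of $D_W\psi=0$ that equal a constant spinor $u=u(\psi)$ plus an element of $\ell^2$. For $\psi\in\mathcal N$ put

$$
\phi=B\psi=-D_0\psi\in\mathcal H,\qquad q(\psi)=\sum_x\phi(x).
$$

Then $\psi=u-G_0\phi$, so $\mathcal N$ is the solution space of $(1+BG_0)\phi=Bu$. By (4), $BG_0$ is compact on $\mathcal H$. The map $(u,\phi)\mapsto(1+BG_0)\phi-Bu$ therefore has Fredholm index $4N$, and $\dim\mathcal N\ge4N$. The kernel we want is isomorphic to

$$
\mathcal K=\{\psi\in\mathcal N:\ u(\psi)+\Gamma q(\psi)=0\}.
$$

By (2) and Lemma 1, $I$ maps $\mathcal N$ into itself, and it preserves $u$. It reverses $q$, because $-D_0I\psi=I(D_0^\dagger-1)\phi$ and $\sum_x(D_0^\dagger\phi)(x)=0$. Thus $\psi-I\psi$ is an $\ell^2$ zero mode with $q(\psi-I\psi)=2q(\psi)$. It follows that $q(\psi)$ is always a multiple of $q_0=q(\psi_0)$.

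If $q_0=0$, then $\mathcal K$ is spanned by $\psi_0$ and both claims hold. Suppose $q_0\ne0$. An element of $\mathcal K$ with $q=0$ has $u=0$, so it is a multiple of $\psi_0$ and must vanish. Hence $q$ is injective on $\mathcal K$, and $\dim\mathcal K\le1$.

For the last claim, (2) gives $B^\dagger\psi_0=(D_0^\dagger-1)B\psi_0$, whose sum over $x$ is $-q_0$. Since $\psi_0$ is chiral, also $B^\dagger\psi_0=\pm\gamma_5B\psi_0$. So $q_0$ is chiral, and $q_0^\dagger\Gamma q_0=0$ when $\Gamma$ anticommutes with $\gamma_5$. Furthermore, every $\psi\in\mathcal N$ satisfies

$$
0=\langle\psi_0,D_W\psi\rangle=\langle\psi_0,Bu\rangle=-q_0^\dagger u .
$$

The map $\psi\mapsto u+\Gamma q$ therefore sends $\mathcal N$ into $q_0^\perp$, which has dimension $4N-1$. Its kernel $\mathcal K$ is nontrivial. ∎

We can now control the insertion. Call $U$ *$n$-flat* if all sides of $\Lambda$ exceed $4n$ and $|U_\mu(x)-1|\le1/n$ for $|x|\le n$. Let $U'=WU$ be the linkwise product, and define

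$$
r=\frac{\det(zD(U')+m)}{\det(zD(U)+m)},\qquad 
\|S\|_w^2=\sum_{x,y}\frac{|S(x,y)|^2}{(1+|x|+|y|)^9},
$$

$$
E(U)=\sum_{|x-y|\ge d}e^{-|y|}\,|R(x,y)|^2 .
$$

**Lemma 3.** *For every $M$ there are $n$ and $c\in(0,1)$ with the following property. If $U$ is admissible and $n$-flat, $0<m\le1$ and $\|S(U)\|_w\le M$, then $U'$ is admissible and*

$$
\mathcal S(U')-\mathcal S(U)\le8\pi^2+\tfrac23\epsilon,\qquad r\ge cm,\qquad E(U)+r^2E(U')\ge c. \tag{6}
$$

*Proof.* Admissibility and the first inequality hold for large $n$ by continuity, since only a fixed finite set of plaquettes changes.

Suppose the rest fails. Then for every large $n$ there is a counterexample $(\Lambda_n,U_n,m_n)$ with $c=1/n$. It suffices to find a subsequence on which both $r_n/m_n$ and $E(U_n)+r_n^2E(U_n')$ stay away from zero. The norm bound gives

$$
|G_n(x,y)|\le C(1+|x|+|y|)^{9/2}. \tag{7}
$$

Pass to a subsequence with $m_n\to m\in[0,1]$ and $G_n\to G$ pointwise.

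*(a) The limiting propagator.* By (4), (7) and dominated convergence, $G$ is a left and right inverse of $zD_0+m$. If $m>0$, the symbol is invertible everywhere and $G=G_{0,m}$.

If $m=0$, the Fourier transform of $G-G_0$ in both variables is supported at the origin. Hence $G-G_0$ is a polynomial on $\mathbb Z^8$. Its weighted norm is finite by Fatou's lemma, whereas that of a nonconstant polynomial diverges. Therefore $G=G_0+\Gamma$ with $\Gamma$ constant, and (2) gives $\gamma_5\Gamma\gamma_5=\Gamma^\dagger$.

*(b) The determinant.* Put $B_n=D(U_n')-D(U_n)$ and $X_n=z_nB_nG_n$, so that $r_n=\det(1+X_n)$. In the natural orthonormal basis of $\mathcal H$, the entries of $X_n$ are bounded by

$$
Ce^{-\kappa(|x|+|y|)}(1+|y|)^{9/2}.
$$

This is summable and the entries converge, so $X_n\to X=zBG$ in trace norm on $\mathcal H$.

For $m>0$ the operator $1+X=(zD_W+m)G_{0,m}$ is injective. For $m=0$, Lemma 2 applies. In both cases $J(X_n)\to J(X)\ne0$. On the other hand, writing $G_n'$ for $G(U_n')$,

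$$
J(X_n)=r_n(1-z_nB_nG_n').
$$

The operators $B_n$ are uniformly bounded from $\ell^2$ to $\mathcal H$, and $\|G_n'\|\le1/m_n$. Hence $\|J(X_n)\|\le Cr_n/m_n$, and $r_n/m_n$ stays away from zero.

*(c) The chirality-even part.* There are three cases.

If $m>0$, then $R_n$ tends to the free massive kernel. Along a momentum axis its symbol is $m/[m^2+4\tan^2(k/2)]$. This has poles at complex $k$, so it is not a trigonometric polynomial. The kernel thus has infinite range, and $\liminf E(U_n)>0$.

If $m=0$ and $\Gamma+\Gamma^\dagger\ne0$, then $R_n(x,y)\to\frac12(\Gamma+\Gamma^\dagger)$ for all $x,y$. Again $\liminf E(U_n)>0$.

If $m=0$ and $\Gamma+\Gamma^\dagger=0$, then $\Gamma$ anticommutes with $\gamma_5$. By Lemma 2, $\ker(1+X)$ is spanned by one vector $\phi$. Thus $r_n\to0$, and $J(X)$ has rank one, with range spanned by $\phi$. Pointwise,

$$
r_nG_n'=G_nJ(X_n)\longrightarrow Y=GJ(X).
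$$

The kernel $Y$ has rank one. Its columns are multiples of $\psi=G\phi$, which solves $D_W\psi=0$ and is nonzero because $B\psi=-\phi$. By (2), $Y\gamma_5$ is Hermitian, so $Y\gamma_5=\alpha\psi\psi^\dagger$ with $\alpha\ne0$ real. Taking the Hermitian part of $Y$,

$$
r_nR_n'(x,y)\longrightarrow\alpha\left[\psi_+(x)\psi_+(y)^\dagger-\psi_-(x)\psi_-(y)^\dagger\right],
$$

where $\psi_\pm$ are the chiral components of $\psi$. By (2), each of them solves $D_W\psi_\pm=0$. A nonzero component either has infinite support or is a multiple of $\psi_0$. By Lemma 1, the limit is therefore nonzero at some pair with $|x-y|\ge d$. Hence $\liminf r_n^2E(U_n')>0$. ∎

It remains to show that nearly flat regions are typical, however light the quarks are.

**Lemma 4.** *As $g_0\to0$, $\langle|1-U_p|^2\rangle\to0$ uniformly in $\Lambda$ and in $0<m_l,m_s\le1$.*

*Proof.* Let $\mathcal D(U)\le e^{C|\Lambda|}$ be the product of the quark determinants. Let $Z$ be the partition function with normalized Haar measure. Jensen's inequality gives

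$$
\langle\mathcal S\rangle/g_0^2\le\log\langle e^{\mathcal S/g_0^2}\rangle\le C|\Lambda|-\log Z. \tag{8}
$$

For the free field, $\mathcal D(1)\ge e^{-C|\Lambda|}$. Indeed, the singular values of $zD_0(k)+m$ are at least $c\,|2\sin(k_0/2)|$, and the product of $|2\sin(k_0/2)|$ over the antiperiodic frequencies is $2$.

Take $U_\mu(x)=e^{t\xi_\mu(x)}$, with each $\xi_\mu(x)$ in the unit ball of $su(N)$. There is a fixed complex disc $|t|\le t_0$ on which $\|H(t)-H(0)\|\le\frac12$. By the resolvent formula for $\mathrm{sign}H$, $\mathcal D$ is analytic there and bounded by $e^{C|\Lambda|}$. Thus $h(t)=C-|\Lambda|^{-1}\log|\mathcal D|$ is nonnegative and superharmonic, with $h(0)\le2C$.

By the Poisson–Jensen formula, $h$ is a nonnegative harmonic function plus a positive combination of Green functions of the disc. Fix a small $\tau>0$. The average of each term over $[\tau,2\tau]$ is at most $C(\tau)$ times its value at $0$, by Harnack's inequality and the integrability of the logarithm. So the average of $\log\mathcal D$ over this interval is at least $-C(\tau)|\Lambda|$, for every $\xi$.

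Now draw $t\in[\tau,2\tau]$ and the $\xi_\mu(x)$ uniformly. The resulting fields are admissible and have $\mathcal S\le C\tau^2|\Lambda|$. Their density with respect to Haar measure is at most $e^{C(\tau)|\Lambda|}$. Jensen's inequality yields

$$
\log Z\ge-\left[C(\tau)+C\tau^2/g_0^2\right]|\Lambda| .
$$

By (8) and translation invariance, $\langle|1-U_p|^2\rangle\le C\tau^2+C(\tau)g_0^2$. Let $g_0\to0$ and then $\tau\to0$. ∎

## 4 The fate of the $U(1)_A$ symmetry

*Proof of the theorem.* The weight in $\|\cdot\|_w$ is summable on $\mathbb Z^8$. Translation invariance and (H) therefore give $\langle\|S_f\|_w^2\rangle\le CK$. By Markov's inequality there is $M=M(K)$ such that $\|S_l\|_w\le M$ and $\|S_s\|_w\le M$ hold together with probability at least $\frac34$. Take $n$ and $c$ from Lemma 3, and set $L_*=4n$.

Fix the complete axial gauge, in which the links of a maximal comb-shaped tree rooted at the origin equal $1$. Each link with $|x|\le n$ is then a product of at most $n$ conjugated plaquettes or their inverses. By Lemma 4, for small $g_0$ the field is $n$-flat with probability at least $\frac34$. Hence the event $\mathcal E$ that Lemma 3 applies to both masses has probability at least $\frac12$.

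The integral of a gauge-invariant function is unchanged if the tree links are fixed to any prescribed values [25]. The map $U\mapsto WU$ sets them to the values of $W$ and preserves the Haar measure of all other links. We may thus use it as a change of variables in $\langle E\rangle$, where $E$ is evaluated at the light mass. Keeping only the contribution of $\mathcal E$,

$$
\langle E\rangle\ge\left\langle\mathbf 1_{\mathcal E}\,e^{-[\mathcal S(U')-\mathcal S(U)]/g_0^2}\,r_s\,r_l^2\,E(U')\right\rangle\ge\omega\left\langle\mathbf 1_{\mathcal E}\,r_l^2E(U')\right\rangle,
$$

where $\omega=c\,m_s\exp[-(8\pi^2+\frac23\epsilon)/g_0^2]\le1$. Trivially, also $\langle E\rangle\ge\omega\langle\mathbf 1_{\mathcal E}E(U)\rangle$. Adding the two inequalities and using (6) gives $\langle E\rangle\ge c\,\omega/4$.

Translation invariance gives $\langle E\rangle=\Delta_d\sum_ye^{-|y|}\le C\Delta_d$. For small $g_0$ the remaining constant exceeds $e^{-\epsilon/3g_0^2}$, and (3) follows. For $N_f=2$ the factor $r_s$ is absent. ∎

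The proof uses less than (H). It is enough that $\|S_l\|_w$ and $\|S_s\|_w$ be bounded by a fixed constant on any fixed positive fraction of the ensemble.

We now draw the consequences. Fix $g_0<g_*$, $N_\tau>L_*$ and $m_s$, and suppose that (H) holds along the thermodynamic and chiral limits.

*The $U(1)_A$ partners do not degenerate.* Since $\zeta$ depends on neither the volume nor $m_l$,

$$
\liminf_{m_l\to0}\ \liminf_{|\Lambda|\to\infty}\ \left(\chi_P^\pi-\chi_S^\delta\right)\ge4\zeta>0 .
$$

The same holds with the limits in the opposite order. No phase has been singled out, so the statement includes $T=T_c$.

*The rates in the Ward identity are fixed.* Exact CSR, as understood in [2], includes the degeneration $\chi_S^\delta-\chi_P^{\eta_l}\to0$. Since $\chi_{5,disc}=\Delta_0+\frac14(\chi_S^\delta-\chi_P^{\eta_l})$, eq. (1) then gives

$$
\liminf_{m_l\to0}\chi_{5,disc}=\liminf_{m_l\to0}\frac{\chi_{top}}{m_l^2}\ge\zeta,\qquad \liminf_{m_l\to0}\frac{|\chi_P^{ls}|}{m_l}\ge\frac{2\zeta}{m_s}. \tag{9}
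$$

In the symmetric phase $\chi_P^\pi$ stays finite [12], and $\Delta_0\le\chi_P^\pi/2$ supplies upper bounds of the same order in $m_l$. So $\chi_P^{ls}$ and $\chi_{top}$ do vanish, as argued in [2], and they do so exactly as $m_l$ and $m_l^2$. The further conclusion $\chi_{5,disc}\to0$ fails in this regime.

The $K$–$\kappa$ sector, also proposed as a probe in [2], carries the same mass prefactor. From $R_l=m_lS_l^\dagger S_l$ and $0\le R_s\le1/m_s$,

$$
0\le\chi_P^K-\chi_S^\kappa=\frac{4}{|\Lambda|}\langle\mathrm{Tr}\,R_lR_s\rangle\le2\frac{m_l}{m_s}\chi_P^\pi .
$$

These partners therefore degenerate in the symmetric phase although $U(1)_A$ is broken.

*Near-zero modes are unavoidable.* Let $\nu(y)$ be the mean number of Dirac modes per site with $|\lambda|\le y$. A mode contributes $m_l^2/(\lambda^2+m_l^2)^2$ to $|\Lambda|\Delta_0$ and $2/(\lambda^2+m_l^2)$ to $|\Lambda|\chi_P^\pi$. Splitting the spectrum at $|\lambda|=tm_l$ gives $\Delta_0\le\nu(tm_l)/m_l^2+\chi_P^\pi/2t^2$. With $t^2=\chi_P^\pi/\zeta$,

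$$
\nu\!\left(m_l\sqrt{\chi_P^\pi/\zeta}\right)\ge\tfrac12\zeta\,m_l^2. \tag{10}
$$

In the symmetric phase this excludes a mass-independent spectral gap. It also excludes any spectral density bounded by $C(m_l^2+|\lambda|^\alpha)$ with $\alpha>1$. The assumptions of [6] thus cannot all hold in the regime of the theorem. Of the two alternatives analysed in [12], the one with broken $U(1)_A$ is realized.

## 5 Conclusions

We have bounded $U(1)_A$ breaking from below in lattice QCD with exact chiral symmetry, uniformly in the light quark mass, the volume and the temperature. The exponent is arbitrarily close to the classical instanton action, although no expansion around a classical solution was made. The effect is not a contact term. Nor does it come from dislocations, which admissibility excludes. Combined with the WI, the bound gives the exact powers of $m_l$ with which $\chi_{top}$ and $\chi_P^{ls}$ vanish in the symmetric phase, and shows that $O(4)$ restoration is not accompanied there by $U(1)_A$ restoration.

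The result has three limitations. First, (H) is assumed, and proving it would make the theorem unconditional. Second, $g_*$ and $L_*$ come from a compactness argument and are not explicit, so we make no numerical comparison with simulations. Third, the inserted instanton has a fixed size in lattice units, so $\zeta$ tends to zero in physical units as $a\to0$. The theorem therefore excludes exact degeneration at every sufficiently small lattice spacing where (H) holds, but it determines neither the continuum value of the splitting nor the universality class of the transition. A continuum bound by this method would require the analogue of Lemma 3 for instantons of fixed physical size.
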